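\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.6cm]{geometry}
\setlist[enumerate,1]{label={(\roman*)}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand\PP{\mathbb{P}}
\newcommand\EE{\mathbb{E}}
\newcommand\cA{\mathcal{A}}
\newcommand\cM{\mathcal{M}}
\newcommand\e{\mathrm{e}}
\newcommand\dd{\mathrm{d}}
\newcommand\Ind{\mathbf{1}}

\begin{document}

\title{Growth-fragmentation in a finite population:\\ the spectral radius and its corrections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
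\noindent
The growth-fragmentation equation predicts the rate $\rho$ at which an unlimited population of growing and dividing cells multiplies. A laboratory culture, like a Monte Carlo scheme, holds only a finite number $N$ of cells. We determine how fast such a population multiplies when cells are discarded uniformly at random, for coefficients which are general on bounded sizes and homogeneous for large cells. The rate tends to $\rho$, even when the equation has no Malthusian behaviour. The deficit depends on the recurrence type of the Markov process which Bertoin and Watson associate with the equation. In the positive recurrent case it is of order $1/N$, or $N^{1-\alpha+o(1)}$ for an explicit $\alpha\in(1,2]$. In the transient case it is equivalent to an explicit constant times $(\log N)^{-2}$, and in the null recurrent case the constant is divided by four. These are the corrections predicted in physics for pushed, semi-pushed and pulled fronts.
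\end{abstract}

\section{Introduction}

This work concerns the rate at which growing and dividing cells multiply when only finitely many of them can be kept. Suppose that a cell of size $x$ grows at speed $c(x)$, and divides at rate $K(x)$ into two cells with random sizes $\xi_x$ and $x-\xi_x$, which have the same law. If every cell is kept, then the mean size distribution $u_t$ solves the growth-fragmentation equation
\begin{equation}\label{e:gfe}
 \frac{\dd}{\dd t}\langle u_t,f\rangle=\langle u_t,\cA f\rangle,
 \qquad
 \cA f(x)=c(x)f'(x)+K(x)\bigl(2\,\EE f(\xi_x)-f(x)\bigr).
\end{equation}
We write $(T_t)_{t\ge0}$ for the associated semigroup.

Bertoin and Watson \cite{BW} used a Feynman--Kac formula to identify the exponential growth rate $\rho$ of $T_t$, which they call the spectral radius. They attached a Markov process $Y$ to the equation, and proved the Malthusian behaviour $T_tf(x)\sim \e^{\rho t}h(x)\langle\nu,f\rangle$ when $Y$ is positive recurrent. Bertoin \cite{Ber} showed that this condition is necessary. Criteria for exponential convergence are given in \cite{Ber,Cav,VW}, an almost sure version for the branching process in \cite{BW2}, and examples without Malthusian behaviour in \cite{BW,DE}.

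In all these works the population is unlimited. In an experiment it has to be diluted, and the growth rate is read off from the dilution. The same holds in a simulation, where particles have to be resampled. This matters in view of the suggestion in \cite{BW} that Monte Carlo methods should be particularly useful when the spectral gap is small or absent. Two questions arise: is $\rho$ the rate which a large finite population displays, and how large must the population be?

Our purpose is to answer these questions. We keep $N$ cells, by discarding one of the $N+1$ cells uniformly at random after each division. If $J_t$ divisions have occurred by time $t$, then the population has been diluted by the factor
\[
 D_t=(1+1/N)^{J_t}.
\]
Its growth rate $\lambda_N$ is the limit of $t^{-1}\log D_t$, or any limit point. We assume that large cells are homogeneous: for $x\ge1$, we have $c(x)=ax$, $K(x)=\beta$ and $\xi_x=xZ$ in law. They are then described by the convex function
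\begin{equation}\label{e:kappa}
 \kappa(\theta)=a\theta+\beta\bigl(2\,\EE Z^\theta-1\bigr),\qquad\theta\ge0.
\end{equation}
We suppose that $\kappa$ attains its minimum at some $\theta_0>0$, and that $\rho<\beta$. It turns out that $\kappa(\theta)=\rho$ has two roots $0<\theta_-\le\theta_+$, and we set $\alpha=\theta_+/\theta_-$. Our main result, Theorem~\ref{t:main}, states that as $N\to\infty$,
\[
 \rho-\lambda_N\quad
 \begin{cases}
 \ \asymp\ 1/N & \text{if $Y$ is positive recurrent and $\alpha>2$,}\\[3pt]
 \ =\ N^{1-\alpha+o(1)} & \text{if $Y$ is positive recurrent and $\alpha\le2$,}\\[3pt]
 \ \sim\ \dfrac{\pi^2\theta_0^2\kappa''(\theta_0)}{8\log^2N} & \text{if $Y$ is null recurrent,}\\[10pt]
 \ \sim\ \dfrac{\pi^2\theta_0^2\kappa''(\theta_0)}{2\log^2N} & \text{if $Y$ is transient.}
 \end{cases}
\]
This holds almost surely, from every initial configuration. The fragmentation kernel need not have a density, and no aperiodicity is required. Thus $\rho$ keeps its meaning as a growth rate when Malthusian behaviour fails. In that situation, however, a population of size $\exp(\mathrm{const}/\sqrt\varepsilon)$ is needed to come within $\varepsilon$ of it.

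Systems of this type are known as Moran or Fleming--Viot particle systems. A bias of order $1/N$ is classical under mixing or spectral gap hypotheses \cite{DM,Rou}. Beyond that setting, the results known to us identify the limit but give no sharp rate: see \cite{AFGJ} for Galton--Watson processes, \cite{CV} under a Lyapunov condition, and \cite{Tou} for Brownian motion with drift.

The form of our answer comes from front propagation. Brunet and Derrida \cite{BD} predicted a $(\log N)^{-2}$ correction for the speed of pulled fronts. It was proved by B\'erard and Gou\'er\'e \cite{BG} for branching random walks in which the $N$ rightmost particles are kept, and by Mueller, Mytnik and Quastel \cite{MMQ} for the noisy Fisher--KPP equation; see \cite{Mai} for finer results. The passage from pulled to pushed fronts is studied in \cite{Der}. Birzu, Hallatschek and Korolev \cite{BHK} predicted an intermediate, semi-pushed, regime with varying exponents, and Tourniaire \cite{Trn} exhibited it for a branching Brownian motion without interaction. To our knowledge, the last three rates above had not been proved for a population of fixed size with uniform removal.

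The idea of the proof is that a cell with $h(x)\approx N$ outweighs all the others, so that the population behaves as if the equation were cut off at that size. The comparison arguments available when the rightmost particles are kept do not apply here, and the removal rate is itself a random function of the population. We bound $\lambda_N$ from below by supermartingales built on subsolutions of a quadratic equation, in the spirit of Hallatschek's tuned models \cite{Hal}. We bound it from above by the classical fractional moment method, applied to a remarkable martingale. In the second regime we obtain only the exponent, and we do not address the convergence of the empirical size distribution.

The article is organised as follows. In Section~\ref{s:fk} we list our assumptions and study the eigenfunctions of $\cA$. In Section~\ref{s:mart} we construct the martingales and obtain the lower bound for $\lambda_N$. Section~\ref{s:ret} shows that the population often returns to configurations without very large cells. The main theorem is proved in Section~\ref{s:main}, and Section~\ref{s:ex} treats an example in which all four regimes occur.

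\section{The spectral radius and its eigenfunction}\label{s:fk}

Sizes lie in $E=[b,\infty)$, where $0\le b<1$. In particular both daughters of a dividing cell belong to $E$, and the law of $\xi_x$ is measurable in $x$. We define
\[
 \rho=\sup_{f,x}\ \limsup_{t\to\infty}t^{-1}\log T_tf(x),
\]
the supremum being over $x\in E$ and continuous $f\ge0$ with compact support. In the setting of \cite{BW}, this is the spectral radius, by Proposition~3.3 there. The following holds throughout.

\begin{assumption}\label{a:main}
\begin{enumerate}
\item The function $c$ is continuous and positive on $E$, and $K\ge0$ is bounded and measurable.
\item There are $a,\beta>0$ and a random variable $Z\in(0,1)$ such that, for $x\ge1$, we have $c(x)=ax$, $K(x)=\beta$ and $\xi_x=xZ$ in law.
\item For each $x>b$, the set of $y>x$ with $K(y)\PP(\xi_y<x)>0$ has positive Lebesgue measure.
\item We have $\kappa'(0+)<0$ and $\rho<\beta$.
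\end{enumerate}
\end{assumption}

Point (iii) is irreducibility. Point (iv) says that the descendants of a large cell typically become smaller, and that large cells divide faster than the population multiplies. The function $\kappa$ is strictly convex and tends to infinity, so it has a unique minimiser $\theta_0>0$.

Test functions are locally Lipschitz, and relations involving $\cA f$ hold almost everywhere. This suffices, because cells move at positive speed. The letter $C$ denotes a large constant, which may change from line to line and may depend on the coefficients and on fixed auxiliary parameters. It never depends on $N$, on the configuration of cells, or on the large parameters $m$, $R$ and $L$ below. We put $e_\theta(x)=(x\vee1)^\theta$, and note that for $\theta>0$,
\begin{equation}\label{e:power}
 |\cA e_\theta-\kappa(\theta)e_\theta|\le C\quad\text{on }E.
\end{equation}

Let $X$ be the Markov process which grows at speed $c$ and jumps from $x$ to $\xi_x$ at rate $2K(x)$. Then
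\[
 T_tf(x)=\EE_x\bigl[\e^{\int_0^tK(X_s)\dd s}f(X_t)\bigr].
\]
This is the Feynman--Kac formula of \cite{BW}, with cells weighted by number instead of mass. Since $c(x)\le C(x\vee1)$, sizes stay bounded on bounded time intervals. Hence $\cA f\ge qf$ implies $T_tf\ge\e^{qt}f$, and similarly for the reverse inequality.

Up to the time $\tau=\inf\{t:X_t<1\}$, the process $\log X$ is a L\'evy process with Laplace exponent $\kappa-\beta$. For $\theta>0$, let $\PP^\theta_x$ be its Esscher transform, under which it has mean $\kappa'(\theta)$ and finite variance. For $x\ge1$, a stopping time $\zeta\le\tau$, and $F\ge0$ determined by the path up to $\zeta$, we have
\begin{equation}\label{e:tilt}
 \EE_x\bigl[\e^{\int_0^\zeta K(X_s)\dd s}F;\ \zeta<\infty\bigr]
 =x^\theta\,\EE^\theta_x\bigl[\e^{\kappa(\theta)\zeta}X_\zeta^{-\theta}F;\ \zeta<\infty\bigr].
\end{equation}

Since daughters are smaller than their mother, $\cA\phi=q\phi$ is a Volterra equation. It has a unique solution $\phi_q$ with $\phi_q(b)=1$, and this solution is entire in $q$, locally uniformly in $x$. We set $h=\phi_\rho$.

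\begin{lemma}\label{l:basic}
\begin{enumerate}
\item We have $\rho\ge\kappa(\theta_0)$. Hence $\kappa(\theta)=\rho$ has roots $0<\theta_-\le\theta_0\le\theta_+$.
\item For real $q$, the function $\phi_q$ is positive on $E$ if and only if $q\ge\rho$.
\item We have $h\ge e_{\theta_-}/C$ and $\rho>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $f\ge0$ equal $1$ on $I=[1,\e^{2l}]$, and take $x=\e^l$. By \eqref{e:tilt},
\[
 T_tf(x)\ge\e^{\kappa(\theta_0)t-\theta_0l}\,\PP^{\theta_0}_x(X_s\in I\text{ for all }s\le t).
\]
Under $\PP^{\theta_0}_x$ the L\'evy process is centred. By the invariance principle, the exponential decay rate of this probability tends to $0$ as $l\to\infty$. This gives the inequality, and $\theta_->0$ because $\rho<\beta=\kappa(0)$.

(ii) If $\phi_q>0$, then $T_tf\le C\e^{qt}\phi_q$ for compactly supported $f$, so $q\ge\rho$. If instead $\phi_q$ has a first zero $R$, then $w=\phi_q\Ind_{[b,R]}$ satisfies $\cA w\ge qw$, so $q\le\rho$. Thus $\phi_q>0$ for $q>\rho$, and $h\ge0$ by continuity. The function $h(x)\exp(-\int_b^x(\rho+K)/c)$ is non-increasing. If $h$ had a first zero $R$, it would therefore vanish on $[R,\infty)$. Then $K(y)\EE h(\xi_y)=0$ for almost all $y>R$, contrary to Assumption~\ref{a:main}(iii).

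(iii) As $\kappa'(\theta_-)\le0$, the time $\tau$ is finite $\PP^{\theta_-}_x$-almost surely. We stop the positive martingale $\exp(\int_0^t(K(X_s)-\rho)\dd s)h(X_t)$ at $\tau$ and use \eqref{e:tilt}. For $x\ge1$, this gives
\[
 h(x)\ge x^{\theta_-}\EE_x^{\theta_-}\bigl[h(X_\tau)X_\tau^{-\theta_-}\bigr]\ge x^{\theta_-}\min_{[b,1]}h.
\]
In particular $T_t1\le C\e^{\rho t}h$. On the other hand $\int_0^\infty K(X_s)\dd s=\infty$ almost surely: otherwise $X$ would jump finitely often, and would then stay in the region where $K=\beta$. So $T_t1\to\infty$, and $\rho>0$.
\end{proof}

The next result separates three cases, and describes the eigenfunctions just below $\rho$.

\begin{proposition}\label{p:cases}
Exactly one of the following holds, where $\asymp$ refers to $x\to\infty$:
\begin{enumerate}
\item[\textup{(P)}] $\rho>\kappa(\theta_0)$ and $h(x)\asymp x^{\theta_-}$;
\item[\textup{(N)}] $\rho=\kappa(\theta_0)$ and $h(x)\asymp x^{\theta_0}$;
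\item[\textup{(T)}] $\rho=\kappa(\theta_0)$ and $h(x)\asymp x^{\theta_0}\log x$.
\end{enumerate}
Put $\Gamma=\pi^2\theta_0^2\kappa''(\theta_0)/8$ in case \textup{(N)}, and $\Gamma=\pi^2\theta_0^2\kappa''(\theta_0)/2$ in case \textup{(T)}. In these two cases, let $q=q(m)=\rho-\Gamma/\log^2m$ and fix $\varepsilon>0$. As $m\to\infty$, the first zero $R$ of $\phi_q$ satisfies $R^{\theta_0}=m^{1+o(1)}$, and
\begin{equation}\label{e:phiq}
 \phi_q\le Ce_{\theta_0}\log m\quad\text{on }[b,R],
 \qquad
 \phi_q\ge e_{\theta_0}/C\quad\text{on }\{e_{\theta_0}\le m^{1-\varepsilon}\}.
\end{equation}
\end{proposition}

\begin{proof}
We first locate the complex zeros of $\kappa-\rho$. If $s=\Re\theta\in[\theta_-,\theta_+]$ and $\Im\theta\ne0$, then
\[
 |2\beta\,\EE Z^\theta|\le\rho+\beta-as<|\rho+\beta-a\theta|.
\]
If $\Re\theta>\theta_+$, then
\[
 2\beta\,|\EE Z^\theta-\EE Z^{\theta_+}|<2\beta\,\EE\bigl[Z^{\theta_+}|\log Z|\bigr]\,|\theta-\theta_+|\le a|\theta-\theta_+|,
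\]
because $\kappa'(\theta_+)\ge0$. So $\theta_\pm$ are the only zeros with real part at least $\theta_-$. Moreover $\kappa(\theta)=a\theta+O(1)$ for $\Re\theta\ge0$. We may therefore fix $\sigma\in(0,\theta_-)$ and a contour $\mathcal C$ in $\{\Re\theta>\sigma\}$ around $[\theta_-,\theta_+]$ with the following property: for $q$ near $\rho$, the function $\kappa-q$ has exactly two zeros in $\{\Re\theta\ge\sigma\}$, counted with multiplicity, and they lie inside $\mathcal C$.

For $y\ge0$, let $f_q(y)=\phi_q(\e^y)$ and $g_q(y)=2\beta\,\EE[\phi_q(\e^yZ);\e^yZ<1]$. The function $g_q$ is bounded, and $f_q$ grows at most exponentially, by Gronwall's lemma. The equation $\cA\phi_q=q\phi_q$ shows that $f_q$ has Laplace transform $\Psi_q(\theta)/(\kappa(\theta)-q)$, where
\begin{equation}\label{e:Psi}
 \Psi_q(\theta)=a\phi_q(1)-\int_0^\infty\e^{-\theta y}g_q(y)\,\dd y,\qquad\Re\theta>0.
\end{equation}
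Thus $f_q=a\phi_q(1)W_q-g_q*W_q$, where $W_q$ has Laplace transform $1/(\kappa-q)$. On vertical lines, this transform equals $1/(a\theta)+O(|\theta|^{-2})$. We may therefore invert it and move the line of integration to $\Re\theta=\sigma$, which gives
\[
 W_q(y)=\frac1{2\pi i}\oint_{\mathcal C}\frac{\e^{\theta y}}{\kappa(\theta)-q}\,\dd\theta+O(\e^{\sigma y}).
\]
Since $\int_y^\infty\e^{\theta(y-s)}g_q(s)\dd s$ is bounded on $\mathcal C$, we obtain, uniformly for $q$ near $\rho$,
\begin{equation}\label{e:exp}
 f_q(y)=\frac1{2\pi i}\oint_{\mathcal C}\frac{\Psi_q(\theta)\e^{\theta y}}{\kappa(\theta)-q}\,\dd\theta+O(\e^{\sigma y}).
\end{equation}

Suppose that $\rho>\kappa(\theta_0)$. The integral is then a combination of two real exponentials, whose exponents and coefficients are continuous in $q$. At $q=\rho$, the coefficient of $\e^{\theta_+y}$ cannot be negative, as $h>0$. If it were positive, then for all $q$ near $\rho$ we would have $f_q>0$ beyond a fixed point, and hence $\phi_q>0$ on $E$ by continuity in $q$. This contradicts Lemma~\ref{l:basic}(ii). So the coefficient vanishes, and (P) follows from Lemma~\ref{l:basic}(iii).

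Suppose now that $\rho=\kappa(\theta_0)$. For $q<\rho$ near $\rho$, the two zeros are $\theta_q\pm i\omega$, with
\[
 \theta_q=\theta_0+O(\rho-q),\qquad\omega^2\sim2(\rho-q)/\kappa''(\theta_0).
\]
By the Weierstrass preparation theorem, $F_q(\theta)=\Psi_q(\theta)\bigl((\theta-\theta_q)^2+\omega^2\bigr)/(\kappa(\theta)-q)$ is jointly analytic near $(\rho,\theta_0)$, and it is real for real arguments. Put $A=F_\rho(\theta_0)=2\Psi_\rho(\theta_0)/\kappa''(\theta_0)$ and $B=F_\rho'(\theta_0)$. Then \eqref{e:exp} gives
\begin{align*}
 f_\rho(y)&=\e^{\theta_0y}(Ay+B)+O(\e^{\sigma y}),\\
 f_q(y)&=\e^{\theta_qy}\Bigl(\bigl(A+O(\omega^2)\bigr)\frac{\sin\omega y}{\omega}+\bigl(B+o(1)\bigr)\cos\omega y\Bigr)+O(\e^{\sigma y}).
\end{align*}
By Lemma~\ref{l:basic}(iii), either $A>0$, which is (T), or $A=0<B$, which is (N). Put $\varpi=\pi$ in the first case and $\varpi=\pi/2$ in the second. For $q=q(m)$, we have $\varpi/\omega\sim\theta_0^{-1}\log m$, and $\e^{\theta_qy}\sim\e^{\theta_0y}$ uniformly for $y\le2\varpi/\omega$.

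The upper bound in \eqref{e:phiq} is now clear. For small fixed $\eta>0$, the sine term in case (T), or the cosine term in case (N), dominates on $[y_0,(1-\eta)\varpi/\omega]$, provided that $y_0$ is a large constant. On $[b,\e^{y_0}]$, $\phi_q$ converges uniformly to $h$. This proves the lower bound. The same term dominates, and is negative, at $y=(1+\eta)\varpi/\omega$, which locates $R$.
\end{proof}

\begin{remark}
The letters refer to the process $Y$ obtained by tilting $X$ with the martingale in the proof of Lemma~\ref{l:basic}(iii). When it is recurrent, it is the process $Y$ of \cite{BW}. Suppose that $b>0$, so that $c(x)/x$ is bounded, as in that work. By \eqref{e:tilt}, the law of $\tau$ for $Y$ started at $x\ge1$ has, on $\{\tau<\infty\}$, a density comparable to $x^{\theta_-}/h(x)$ with respect to its law under $\PP^{\theta_-}_x$. In case (T), the probability that $\tau<\infty$ thus tends to $0$ as $x\to\infty$. In the other cases it is bounded below, hence equal to $1$, and the mean of $\tau$ is finite exactly when $\kappa'(\theta_-)<0$. So $Y$ is positive recurrent in case (P), null recurrent in case (N) and transient in case (T). We shall not use this interpretation in the proofs.
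\end{remark}

\section{Martingales for the finite population}\label{s:mart}

Let $X^1_t,\dots,X^N_t$ be the sizes of the $N$ cells, and put $S_t(f)=\sum_if(X^i_t)$. From now on, $\PP$ and $\EE$ refer to this system, started from an arbitrary deterministic configuration.

At a division, each of the $N+1$ cells is retained with probability $N/(N+1)$. This compensates exactly for the jump of $D$, so that
\[
 D_tS_t(f)-\int_0^tD_sS_s(\cA f)\,\dd s
\]
is a martingale. Integrability holds because sizes are bounded on bounded time intervals and $J$ is dominated by a Poisson process. In particular, the measures $f\mapsto\EE[D_tS_t(f)]$ solve \eqref{e:gfe}. As $K$ is bounded, Duhamel's formula and Gronwall's lemma identify them, and we recover the familiar identity (see \cite{DM})
\begin{equation}\label{e:mean}
 \EE[D_tS_t(f)]=S_0(T_tf).
\end{equation}
Moreover, $\e^{-qt}D_tS_t(\phi_q)$ is a martingale for every $q$. The positive martingale
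\[
 \cM_t=\e^{-\rho t}D_t\,S_t(h)/S_0(h)
\]
will play the main role. Since $S_t(h)\ge N/C$, we have
\begin{equation}\label{e:DM}
 \log D_t\le\rho t+\log\cM_t+O(1)\le\rho t+O(1)\qquad\text{a.s.}
\end{equation}
Here and below, terms $O(1)$ and $o(t)$ in almost sure statements refer to $t\to\infty$; they may be random and may depend on $N$. A bound of this kind is also used in \cite{Tou}.

For lower bounds we use negative powers. Write $u^*(x)=\sup_{[b,x]}u$.

\begin{lemma}\label{l:super}
There is a constant $C_0$ with the following property. Let $u\colon E\to[1,\infty)$ be locally Lipschitz and constant near infinity, and let $\gamma\ge1$ satisfy $C_0\gamma\|u\|_\infty\le N$. Put
\[
 G_t=\frac{S_t\bigl(\cA u-C_0\gamma(u^*)^2/N\bigr)}{S_t(u)}.
\]
Then $\bigl(D_tS_t(u)\bigr)^{-\gamma}\exp\bigl(\gamma\int_0^tG_s\dd s\bigr)$ is a supermartingale.
\end{lemma}

\begin{proof}
We drop the time index. Suppose that a cell of size $x$ divides into $\xi$ and $x-\xi$, and that a cell of size $z$ is discarded. Then $DS(u)$ is multiplied by $1+\Delta$, where
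\begin{equation}\label{e:Delta}
 \Delta=\frac1N+\frac{N+1}N\cdot\frac{d-u(z)}{S(u)},\qquad d=u(\xi)+u(x-\xi)-u(x).
\end{equation}
The average of $u(z)$ over the $N+1$ cells is $(S(u)+d)/(N+1)$, so the average of $\Delta$ is $d/S(u)$.

As $S(u)\ge N$, we have $|\Delta|\le5\|u\|_\infty/N$. Thus $\gamma|\Delta|\le1/2$ if $C_0\ge10$, and then
\[
 (1+\Delta)^{-\gamma}\le1-\gamma\Delta+C\gamma^2\Delta^2.
\]
Next, $|d|\le2u^*(x)$, and the average of $u(z)^2$ is at most $(S(u^2)+2u^*(x)^2)/N$. Also $1/N\le S(u^2)/S(u)^2$. Writing $\EE_i$ for the average over a division of the $i$-th cell, we deduce that
\[
 \sum_iK(X^i)\,\EE_i\Delta^2\le C\,\frac{S((u^*)^2)}{S(u)^2}\le C\,\frac{S((u^*)^2)}{N\,S(u)}.
\]
The growth of the cells and the terms linear in $\Delta$ together contribute $-\gamma S(\cA u)/S(u)$ to the relative drift of $(DS(u))^{-\gamma}$. For $C_0$ large, this relative drift is therefore at most $-\gamma G$. The process in the statement is thus a non-negative local supermartingale, and so a supermartingale.
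\end{proof}

We now construct functions to which the lemma applies.

\begin{lemma}\label{l:sub}
For every large $m$, there is a locally Lipschitz function $u_m\colon E\to[1,m]$, constant near infinity, such that
\begin{equation}\label{e:sub}
 \cA u_m\ge(\rho-\delta(m))\,u_m+(u_m^*)^2/m.
\end{equation}
In case \textup{(P)}, for any fixed $s\in(1,\alpha)$ with $s\le2$, we may take $\delta(m)=Cm^{1-s}$. In cases \textup{(N)} and \textup{(T)}, we may take $\delta(m)\sim\Gamma/\log^2m$.
\end{lemma}

\begin{proof}
Since $\rho<\beta$, we can fix $r_0\in(0,1)$ with $\beta(2\PP(Z\ge r_0)-1)>\rho$. For large $L$, let $\chi_L$ be a non-decreasing Lipschitz function, equal to $0$ below $r_0L/2$ and to $1$ above $r_0L$. Then
\begin{equation}\label{e:chi}
 (\cA-\rho)\chi_L\ge C^{-1}\Ind_{[L,\infty)}-C\,\Ind_{[r_0L/2,L)}.
\end{equation}

\emph{Case} (P). Write $\theta=\theta_-$, so that $\kappa(s\theta)<\rho$. For large $R$, put
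\[
 \eta=R^{\theta(1-s)},\qquad w=(h-\eta e_{s\theta})^+.
\]
As $h\asymp e_\theta$, there is a constant $r>0$ such that $w\ge h/2$ on $[b,rR]$, and $w$ vanishes beyond $CR$. On $\{w=0\}$ we have $\cA w\ge0$. On $\{w>0\}$, \eqref{e:power} gives
\[
 (\cA-\rho)w\ge(\cA-\rho)(h-\eta e_{s\theta})\ge C^{-1}\eta e_{s\theta}-C\eta.
\]
Let $u=w+\varepsilon R^\theta\chi_{rR}$, where $\varepsilon>0$ is a small constant. On $[r_0rR/2,rR]$ we have $\eta e_{s\theta}\ge R^\theta/C$, which absorbs the negative term in \eqref{e:chi}. Writing $v=\min(1,e_\theta/R^\theta)$, we obtain
\[
 (\cA-\rho)u\ge C^{-1}R^\theta v^s-C\eta,\qquad C^{-1}R^\theta v\le u\le u^*\le CR^\theta v.
\]
Since $v^2\le v^s$ and $u\ge1/C$, it follows that $\cA u\ge(\rho-C\eta)u+(u^*)^2/(CR^\theta)$. It remains to multiply $u$ by a constant so that $u\ge1$, and to take for $R^\theta$ a small constant multiple of $m$.

\emph{Cases} (N) \emph{and} (T). Fix a small $\varepsilon>0$. Let $q=q(m^{1-4\varepsilon})$, let $R$ be the first zero of $\phi_q$, and put
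\[
 L^{\theta_0}=m^{1-5\varepsilon},\qquad u=\phi_q\Ind_{[b,R]}+m^{1-6\varepsilon}\chi_L.
\]
The first term $w$ of $u$ satisfies $\cA w\ge qw$. By \eqref{e:phiq}, it is at least $m^{1-5\varepsilon}/C$ on $[r_0L/2,L]$. Hence \eqref{e:chi} gives $\cA u\ge(q-Cm^{-\varepsilon})u$.

Again by \eqref{e:phiq}, we have $1/C\le u\le m^{1-4\varepsilon+o(1)}$. Furthermore $u^*\le Cu\log m$ on $[b,L]$, and $u^*\le m^{2\varepsilon+o(1)}u$ beyond $L$. Thus $(u^*)^2/m\le m^{-2\varepsilon+o(1)}u$. After multiplying $u$ by a constant, we get \eqref{e:sub} with $\delta(m)=\rho-q+Cm^{-\varepsilon}$. As $\varepsilon$ is arbitrary, a diagonal argument concludes the proof.
\end{proof}

In all cases $\delta(m)\to0$ as $m\to\infty$.

\begin{proposition}\label{p:lower}
\begin{enumerate}
\item For $N$ large, $\liminf_{t\to\infty}t^{-1}\log D_t\ge\rho-\delta(N/C_0)$ almost surely.
\item For $m$ large and $N\ge C_0m$,
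\[
 \PP\Bigl(D_t\le\frac{\e^{(\rho-\delta(m))t}}{\e m}\text{ for some }t\ge0\Bigr)\le\exp\Bigl(-\frac N{C_0m}\Bigr).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
We apply Lemma~\ref{l:super} with $u=u_m$ and $\gamma=N/(C_0m)$. By \eqref{e:sub}, $G\ge\rho-\delta(m)$, so
\[
 \Bigl(\e^{-(\rho-\delta(m))t}D_t\,S_t(u_m)/S_0(u_m)\Bigr)^{-\gamma}
\]
is a positive supermartingale started from $1$. Moreover $S_t(u_m)/S_0(u_m)\le m$. Point (ii) follows from the maximal inequality. For (i), take $m=N/C_0$ and recall that a positive supermartingale is almost surely bounded.
\end{proof}

\section{Returns to configurations without large cells}\label{s:ret}

For the upper bound, we shall show that $\cM$ decays when the population starts without very large cells. The purpose of this section is to show that this is enough. The first step rests on the fact that a population with a heavy tail multiplies faster than $\rho$, and by \eqref{e:DM} it can do so only rarely.

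\begin{lemma}\label{l:tight}
Fix $\theta\in(0,\theta_-)$ and $\varepsilon>0$. There is a constant $B$ such that, for $N$ large, the set of times $t$ at which
\begin{equation}\label{e:tight}
 S_t(e_\theta\wedge N)\le BN
\end{equation}
almost surely has lower density at least $1-\varepsilon$.
\end{lemma}

\begin{proof}
Put $3\eta=\kappa(\theta)-\rho>0$. Choose $\varepsilon_1>0$ so small that
\[
 2\beta\,\EE\bigl[1-\e^{-\varepsilon_1(\log Z)^2/2}\bigr]\le\eta.
\]
Let $\vartheta(y)$ equal $\theta$ for $y\le\theta^{-1}\log N$, then decrease with slope $-\varepsilon_1$ until it reaches $0$, and then stay at $0$. Define
\[
 \psi(x)=\exp\int_0^{\log(x\vee1)}\vartheta(y)\,\dd y.
\]
This function is non-decreasing and constant near infinity, and $e_\theta\wedge N\le\psi\le CN$. For $x\ge1$, we have
\[
 \psi(xZ)/\psi(x)\ge Z^{\vartheta(\log x)}\,\e^{-\varepsilon_1(\log Z)^2/2}.
\]
Hence $\cA\psi(x)\ge(\kappa(\vartheta(\log x))-\eta)\psi(x)$ for such $x$. Since $\kappa$ decreases on $[0,\theta]$, we obtain $\cA\psi\ge(\rho+2\eta)\psi-C$ on $E$.

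Let $u=u_m+\psi/B'$, where $m$ and $B'$ are large constants. For $N$ large, we have $C_0\|u\|_\infty\le N$ and
\[
 C_0(u^*)^2/N\le2C_0m^2/N+\eta\psi/B'.
\]
So Lemma~\ref{l:super} applies with $\gamma=1$, and
\[
 G_t\ge\rho-\delta'+\eta\,\frac{S_t(\psi)}{B'S_t(u)},\qquad\text{where }\delta'=\delta(m)+\frac C{B'}+\frac{2C_0m^2}N.
\]
Take $B=B'm$. If \eqref{e:tight} fails, then $S_t(\psi)/B'\ge mN\ge S_t(u_m)$, and so $G_t\ge\rho-\delta'+\eta/2$. On the other hand, the supermartingale of Lemma~\ref{l:super} is almost surely bounded. With \eqref{e:DM}, this gives $\int_0^tG_s\dd s\le\rho t+O(1)$. The times at which \eqref{e:tight} fails therefore have upper density at most $2\delta'/\eta$. This is less than $\varepsilon$ if $m$, $B'$ and then $N$ are large enough.
\end{proof}

Condition \eqref{e:tight} still allows a bounded number of enormous cells. With a probability which is bounded below, they are all discarded before they divide.

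\begin{lemma}\label{l:trial}
Fix $\varepsilon>0$, $\theta\in(\theta_-/(1+\varepsilon),\theta_-)$ and $B$. There are constants $t_0,p>0$ such that, for $N$ large, and from every initial configuration satisfying \eqref{e:tight},
\[
 \PP\bigl(S_{t_0}(h)\le N^{1+\varepsilon}\bigr)\ge p.
\]
\end{lemma}

\begin{proof}
Recall that $\rho>0$. By Proposition~\ref{p:lower}(ii) with $m$ fixed, we can choose $t_0$ so that $\PP(D_{t_0}\ge2)\to1$ as $N\to\infty$, uniformly in the initial configuration. On this event, $J_{t_0}\ge N/2$.

During a time $t_0$, growth multiplies $e_\theta$ by at most a constant $C_1$. Mark the initial cells for which $e_\theta>N/C_1$. There are at most $BC_1$ of them.

We realise the system as follows. The cells occupy slots $1,\dots,N$, and each slot has a Poisson clock of rate $\|K\|_\infty$. When a clock rings, the occupant $x$ of the slot divides with probability $K(x)/\|K\|_\infty$. One daughter stays in the slot, and the other is put in slot $N+1$. At the $j$-th division, the occupant of slot $U_j$ is discarded, and is replaced by the occupant of slot $N+1$ if $U_j\le N$. The $U_j$ are independent and uniform on $\{1,\dots,N+1\}$.

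Consider two events: that the clocks of the marked slots do not ring before time $t_0$, and that every marked slot appears among $U_1,\dots,U_{\lfloor N/2\rfloor}$. They are independent, and their probabilities are bounded below. If both occur and $J_{t_0}\ge N/2$, then every cell present at time $t_0$ descends from an unmarked cell, and so satisfies $e_\theta\le N$.

Further, $T_{t_0}(e_\theta\wedge N)\le C(e_\theta\wedge N)$. By \eqref{e:mean} and Markov's inequality, $S_{t_0}(e_\theta\wedge N)\le N\log N$ with probability tending to $1$. On the intersection of all these events, Proposition~\ref{p:cases} gives
\[
 S_{t_0}(h)\le CN^{\theta_-/\theta-1}\log N\cdot N\log N\le N^{1+\varepsilon}.\qedhere
\]
\end{proof}

\begin{proposition}\label{p:blocks}
Fix $\varepsilon\in(0,1/2)$. Let $t_N\to\infty$, $r_N\in(0,1)$ and $\Lambda_N>0$. Suppose that, for $N$ large,
\begin{equation}\label{e:frac}
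 \EE\bigl[\cM_{t_N}^{\,r_N}\bigr]\le\exp(-r_N\Lambda_Nt_N)\qquad\text{whenever }S_0(h)\le N^{1+\varepsilon}.
\end{equation}
Then, for $N$ large and every initial configuration,
\[
 \limsup_{t\to\infty}t^{-1}\log D_t\le\rho-(1-2\varepsilon)\Lambda_N\qquad\text{a.s.}
\]
\end{proposition}

\begin{proof}
Take $\theta,B,t_0,p$ from Lemmas~\ref{l:tight} and~\ref{l:trial}, and repeat the following procedure. Wait until \eqref{e:tight} holds. Then let a time $t_0$ elapse, which we call a trial. If $S(h)\le N^{1+\varepsilon}$ at the end of the trial, let a further time $t_N$ elapse, which we call a block.

Let $k(t)$ and $n(t)$ be the numbers of trials and of blocks completed by time $t$. By Lemma~\ref{l:tight}, the total waiting time up to $t$ is at most $\varepsilon t+o(t)$, so that
\[
 (1-\varepsilon)t\le t_0k(t)+t_Nn(t)+o(t).
\]
By Lemma~\ref{l:trial} and the strong law for martingales, $n(t)\ge pk(t)-o(t)$. As $t_N\to\infty$, we conclude that for $N$ large,
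\begin{equation}\label{e:count}
 \liminf_{t\to\infty}t_Nn(t)/t\ge\frac{(1-\varepsilon)t_N}{t_N+t_0/p}\ge1-2\varepsilon\qquad\text{a.s.}
\end{equation}

Fix $t$. Blocks begin at stopping times, and a block is counted in $n(t)$ exactly when it begins by time $t-t_N$. On each such block we use \eqref{e:frac} and the strong Markov property. Elsewhere we use the fact that $\cM^{r_N}$ is a supermartingale. This yields
\[
 \EE\bigl[\cM_t^{\,r_N}\exp\bigl(r_N\Lambda_Nt_Nn(t)\bigr)\bigr]\le1.
\]
By the Borel--Cantelli lemma, $\log\cM_t\le-\Lambda_Nt_Nn(t)+o(t)$ along the integers. We conclude using \eqref{e:DM}, \eqref{e:count} and the monotonicity of $D$.
\end{proof}

\section{The growth rate of a finite population}\label{s:main}

We can now state and prove our main result. Recall that $\alpha=\theta_+/\theta_-$.

\begin{theorem}\label{t:main}
Under Assumption~\ref{a:main}, there are deterministic sequences $\delta_N^-$ and $\delta_N^+$ such that, for $N$ large and every initial configuration, almost surely,
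\[
 \rho-\delta_N^+\le\liminf_{t\to\infty}\frac{\log D_t}t\le\limsup_{t\to\infty}\frac{\log D_t}t\le\rho-\delta_N^-.
\]
As $N\to\infty$, both sequences satisfy:
\begin{enumerate}
\item $\delta_N^\pm\asymp1/N$ in case \textup{(P)} with $\alpha>2$;
\item $\delta_N^\pm=N^{1-\alpha+o(1)}$ in case \textup{(P)} with $\alpha\le2$;
\item $\delta_N^\pm\sim\pi^2\theta_0^2\kappa''(\theta_0)/(8\log^2N)$ in case \textup{(N)};
\item $\delta_N^\pm\sim\pi^2\theta_0^2\kappa''(\theta_0)/(2\log^2N)$ in case \textup{(T)}.
\end{enumerate}
\end{theorem}

\begin{proof}
The claims about $\delta_N^+$ follow from Proposition~\ref{p:lower}(i) and Lemma~\ref{l:sub}. In (i) we take $s=2$, and in (ii) we let $s\uparrow\alpha$. We turn to $\delta_N^-$. Below, $\varepsilon>0$ is small and fixed, and it is sent to $0$ at the end by a diagonal argument.

\medskip\noindent
\emph{Proof of \textup{(iii)} and \textup{(iv)}.}
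Start from a configuration with $S_0(h)\le N^{1+\varepsilon}$, and put
\[
 t_N=(\log N)^{5/2},\qquad R^{\theta_0}=N^{1+3\varepsilon},\qquad q=q(N^{1+4\varepsilon}).
\]
Let $\zeta$ be the first time at which some cell has size at least $R$. All the estimates which follow are uniform in the initial configuration.

We first show that $\PP(\zeta>t_N)\to1$. Apply Proposition~\ref{p:lower}(ii) with $m=N^{\varepsilon/2}$, and note that $\delta(m)t_N=o(\log N)$. With probability tending to $1$, we thus have $\e^{-\rho t}D_t\ge N^{-\varepsilon}$ for all $t\le t_N$. By the maximal inequality, also $\sup_t\cM_t\le\log N$ with probability tending to $1$. On these events,
\[
 S_t(h)\le N^{1+2\varepsilon}\log N\qquad\text{for all }t\le t_N.
\]
Since $h\ge N^{1+3\varepsilon}/C$ on $[R,\infty)$, this forces $\zeta>t_N$.

By Proposition~\ref{p:cases}, both $h$ and $\phi_q$ lie between $e_{\theta_0}/C$ and $Ce_{\theta_0}\log N$ on $[b,R]$. In particular the martingale $\e^{-qt}D_tS_t(\phi_q)$, stopped at $\zeta$, is positive. By Markov's inequality, with probability tending to $1$ we have $\zeta>t_N$ and
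\[
 \e^{-qt_N}D_{t_N}S_{t_N}(\phi_q)\le S_0(\phi_q)\log N.
\]
On this event, which we call $\Omega_N$, comparing $h$ with $\phi_q$ gives
\[
 \cM_{t_N}\le C\,\e^{-(\rho-q)t_N}\log^3N.
\]
Now $(\rho-q)t_N$ is of order $\sqrt{\log N}$, which dominates $\log\log N$. Take $r_N=1/((\rho-q)t_N)$, so that $r_N\to0$. By H\"older's inequality and $\EE\cM_{t_N}=1$,
\[
 \EE\bigl[\cM_{t_N}^{\,r_N}\bigr]\le\e^{-1+o(1)}+\PP(\Omega_N^c)^{1-r_N}=\e^{-1+o(1)}.
\]
So \eqref{e:frac} holds with
\[
 \Lambda_N=(1-\varepsilon)(\rho-q)=\frac{(1-\varepsilon)\,\Gamma}{(1+4\varepsilon)^2\log^2N},
\]
and Proposition~\ref{p:blocks} applies.

\medskip\noindent
\emph{Proof of \textup{(ii)}.}
Start again with $S_0(h)\le N^{1+\varepsilon}$. Put
\[
 R^{\theta_-}=N^{1+3\varepsilon},\qquad t_N=(1+\varepsilon)\log R/\kappa'(\theta_+),
\]
and recall that $\kappa'(\theta_+)>0$.

Under $\PP^{\theta_+}_x$, the L\'evy process has positive drift, finitely many jumps in finite time, and positive mean. So it has a positive probability of never going below its starting point. By the law of large numbers, the probability that in addition $X_{t_N}/x\in[R,R^{1+2\varepsilon}]$ is bounded below. Since $h\asymp e_{\theta_-}$, \eqref{e:tilt} gives, for $x\ge1$,
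\[
 \e^{-\rho t_N}T_{t_N}\bigl(h\Ind_{[R,\infty)}\bigr)(x)
 \ge C^{-1}x^{\theta_+}\bigl(xR^{1+2\varepsilon}\bigr)^{\theta_--\theta_+}
 \ge h(x)\,N^{-(\alpha-1)(1+12\varepsilon)}.
\]
The final bound also holds for $x<1$, because $X$ then reaches $1$ without jumping, in a bounded time, with a probability which is bounded below.

Let $F$ be the event that some cell has size at least $R$ at time $t_N$. By \eqref{e:mean},
\[
 \EE[\cM_{t_N};F]\ge\frac{\e^{-\rho t_N}\EE\bigl[D_{t_N}S_{t_N}(h\Ind_{[R,\infty)})\bigr]}{S_0(h)}\ge N^{-(\alpha-1)(1+12\varepsilon)}.
\]
Choose a fixed $m$ so large that $\delta(m)t_N\le\frac\varepsilon2\log N$ for all $N$. By Proposition~\ref{p:lower}(ii), we have $\e^{-\rho t_N}D_{t_N}\ge N^{-\varepsilon}$ outside an event of probability $\e^{-N/C}$. If this inequality holds and $F$ occurs, then $\cM_{t_N}\ge N^\varepsilon/C\ge4$. Therefore
\[
 \EE[\cM_{t_N};\cM_{t_N}\ge4]\ge N^{-(\alpha-1)(1+12\varepsilon)}-4\e^{-N/C}.
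\]
Finally, as $\EE\cM_{t_N}=1$,
\[
 \EE\sqrt{\cM_{t_N}}=1-\tfrac12\,\EE\bigl(\sqrt{\cM_{t_N}}-1\bigr)^2\le1-\tfrac18\,\EE[\cM_{t_N};\cM_{t_N}\ge4].
\]
So \eqref{e:frac} holds with $r_N=1/2$ and $\Lambda_N=N^{-(\alpha-1)(1+13\varepsilon)}$, and Proposition~\ref{p:blocks} applies.

\medskip\noindent
\emph{Proof of \textup{(i)}.}
Define $\Delta$ by \eqref{e:Delta} with $u=h$, so that $\cM$ jumps by the factor $1+\Delta$. Put
\[
 Q_t=\sum_iK(X^i_t)\,\EE_i\bigl[1+\tfrac12\Delta-\sqrt{1+\Delta}\,\bigr].
\]
Since $\cM$ is a martingale, $\sqrt{\cM_t}\exp(\int_0^tQ_s\dd s)$ is a positive local martingale, and so it is almost surely bounded. By \eqref{e:DM},
\[
 \log D_t\le\rho t-2\int_0^tQ_s\dd s+O(1).
\]
As $Q\ge0$, it suffices to show that $Q_t\ge1/(CN)$ on a set of times of lower density at least $1/2$.

By Lemma~\ref{l:tight}, there is a constant $h_1$ such that, on a set of times of lower density at least $3/4$, at least half of the cells satisfy $h\le h_1$. Choose $x_1\ge1$ such that $h\ge h_1+1$ on $[x_1,\infty)$, and let $t_1$ be the time needed to grow from $b$ to $x_1$.

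Consider the cells which have neither divided nor been discarded since a given time. Each is lost at rate at most $2\|K\|_\infty$, and at most two are lost at once. Their number after a time $t_1$ is therefore at least $N\e^{-2\|K\|_\infty t_1}$, up to a martingale term with variance at most $CN$. By Chebyshev's inequality, for $N$ large, there are at least $N/C$ of them with conditional probability at least $3/4$. All of them have size at least $x_1$. We apply the strong law along the times $t+jt_1$, $j\in\mathbb N$, and then Fatou's lemma in $t\in[0,t_1)$. This shows that, on a set of times of lower density at least $3/4$, at least $N/C$ cells have size at least $x_1$.

Consider a time which belongs to both sets. Then $S(K)\ge N/C$. Fix any division, and let $z,z'$ be independent uniform choices among the resulting $N+1$ cells. We have $\EE(h(z)-h_1)^+\ge1/C$. Also $\EE h(z)\ge S(h)/(CN)$, because $h\asymp e_{\theta_-}$ and the larger daughter has at least half the size of the mother. Combining these two bounds,
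\[
 \EE|h(z)-h(z')|\ge\PP(h(z')\le h_1)\,\EE(h(z)-h_1)^+\ge\frac{S(h)}{CN}.
\]
By \eqref{e:Delta}, it follows that $\EE_i|\Delta|\ge1/(CN)$ for every $i$ with $K(X^i)>0$. Finally,
\[
 1+\tfrac12\Delta-\sqrt{1+\Delta}\ge\frac{\Delta^2}{8(1+|\Delta|)},
\]
and the right-hand side is convex and increasing in $|\Delta|$. Jensen's inequality gives $Q\ge S(K)/(CN^2)\ge1/(CN)$, as required.
\end{proof}

\section{The case of exponential growth and equal division}\label{s:ex}

We conclude with a classical model of cell division. Take
\[
 E=[1/2,\infty),\qquad c(x)=ax,\qquad K=\beta\Ind_{[1,\infty)},\qquad Z=1/2.
\]
Solutions of \eqref{e:gfe} oscillate in this model (compare \cite{BDG}), but this is no obstacle to Theorem~\ref{t:main}. We have $\kappa(\theta)=a\theta+\beta(2^{1-\theta}-1)$, and $\kappa'(0)<0$ exactly when $\beta>a/(2\log2)$, which we assume. Then
\[
 2^{\theta_0}=\frac{2\beta\log2}a,\qquad\kappa''(\theta_0)=a\log2.
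\]

Suppose first that $\theta_0\ge1$, that is, $\beta\ge a/\log2$. The identity function is a positive eigenfunction with eigenvalue $a$, so $\rho\le a<\beta$. As $\kappa(1)=a$, we have $\theta_-\ge1$. Lemma~\ref{l:basic}(iii) then gives $x\le Ch(x)$, and applying $T_t$ shows that $\rho\ge a$. Hence $\rho=a$, $h(x)=2x$ and $\theta_-=1$. We are in case (N) if $\theta_0=1$, and in case (P) if $\theta_0>1$. In the latter case, $\alpha$ is the root greater than $1$ of
\[
 a(\alpha-1)=\beta(1-2^{1-\alpha}),
\]
and $\alpha>2$ exactly when $\beta>2a$.

Suppose next that $\theta_0<1$. Then $\kappa(\theta_0)>a\theta_0$, so the function $f(x)=x^{\theta_0}$ satisfies $\cA f\le\kappa(\theta_0)f$. With Lemma~\ref{l:basic}(i), whose first assertion does not use $\rho<\beta$, this gives $\rho=\kappa(\theta_0)<\beta$. On $[1/2,1]$ we have $h(x)=(2x)^{\rho/a}$. Since $\rho/a>\theta_0$, \eqref{e:Psi} yields
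\[
 2^{-\rho/a}\Psi_\rho(\theta_0)=a-2\beta\int_0^{\log2}\e^{-\theta_0y}(\e^y/2)^{\rho/a}\,\dd y>a-2\beta\,2^{-\theta_0}\log2=0.
\]
By the proof of Proposition~\ref{p:cases}, we are in case (T).

Theorem~\ref{t:main} therefore gives the following description, in which $\lambda_N$ is any limit point of $t^{-1}\log D_t$.
\[
\renewcommand\arraystretch{2.1}
\begin{array}{c|c|c}
 \beta/a & \rho & \rho-\lambda_N\\ \hline
 (2,\infty) & a & \asymp1/N\\
 (1/\log2,\ 2] & a & N^{1-\alpha+o(1)}\\
 1/\log2 & a & \sim\dfrac{\pi^2a\log2}{8\log^2N}\\
 (1/(2\log2),\ 1/\log2) & a\theta_0+\dfrac a{\log2}-\beta & \sim\dfrac{\pi^2\theta_0^2\,a\log2}{2\log^2N}
\end{array}
\]
In the last line, the total mass of an unlimited population still grows at rate $a$. A large finite population nevertheless multiplies at a rate close to the spectral radius, which is strictly smaller than $a$.

\end{document}
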